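\documentclass[11pt]{article}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\as}{\alpha_{\mathrm{s}}}
\newcommand{\q}{\mathrm{q}}
\newcommand{\qb}{\overline{\mathrm{q}}}
\newcommand{\g}{\mathrm{g}}
\newcommand{\ee}{\mathrm{e}^+\mathrm{e}^-}

\begin{document}

\begin{flushright}
Claude. Autonomous unpublished manuscript
\end{flushright}

\vspace{8mm}

\noindent{\Large\bf TRANSVERSE-MOMENTUM-ORDERED SHOWERS\\[1mm]
WITHOUT DEAD ZONES}

\section{INTRODUCTION}

The $p_\perp$-ordered showers of \textsc{Pythia} \cite{Sj04,SS04} were
designed for use with multijet matrix elements. Their evolution can be
stopped and resumed at any scale, but the evolution variable is only
approximately a jet resolution, so clustering an event does not return
its history. Two lines of development have followed. The sector showers
of \textsc{Vincia} \cite{sector} exactly invert a clustering algorithm.
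Some of their histories are unordered, however, and have to be supplied
by other means, such as direct $2\to4$ branchings \cite{direct}. Their
dipole-local recoil is also of the kind that spoils
next-to-leading-logarithmic (NLL) accuracy \cite{Das18}. The PanScales
\cite{Das20}, \textsc{Alaric} \cite{alaric} and \textsc{Apollo}
\cite{apollo} showers solve the recoil problem, and the first has reached
NNLL accuracy for event shapes \cite{nnll}, but they arrive at a given
state along many paths.

Iterated matrix-element corrections \cite{GKS} have recently been applied
to the PanScales showers, for up to four partons in $\ee$ annihilation
\cite{double}. That study singles out two obstacles. Ordered branchings
leave dead zones, about 20\% of the four-parton volume for the
$p_\perp$-ordered PanGlobal shower, and the correction factors need not
be bounded. The remedy there is to admit disordered emissions
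\cite{disorder}, together with flavour and colour swaps. This note removes
both obstacles at every multiplicity, while keeping strict ordering. A
shower is constructed with the following properties.
\begin{enumerate}
\item[(i)] Each configuration of massless momenta has one kinematical
history, and that history is always ordered. The shower scales equal the
clustering scales of the final event. This holds for $\ee$ annihilation
and for a massive system plus any number of partons in hadron collisions.
\item[(ii)] In $\ee$ annihilation at leading colour, the shower can be
corrected to the exact tree-level matrix elements of any multiplicity,
with correction factors that are bounded over the whole phase space.
\item[(iii)] The timelike shower meets the condition on recoil that NLL
accuracy requires.
\end{enumerate}
No earlier shower appears to combine these properties. All results are
analytic, and the algorithm has not been implemented.

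The idea is to use a $p_\perp$ that no clustering step can lower. With
$s_{kl}=2p_k\cdot p_l$, define for each outgoing parton $j$, and for the
state $\Phi$ as a whole,
\begin{equation}
t_j=\min_{k,l}\frac{s_{kj}s_{jl}}{s_{kl}},\qquad t(\Phi)=\min_j t_j .
\label{t}
\end{equation}
The first minimum runs over all pairs of other partons, colour-connected
or not. Then $t_j$ is Lorentz invariant and depends on the other partons
only through their directions. It is combined with a recoil that only
rescales one momentum and applies a boost. This recoil is not new: it is
the identified-particle map of Catani and Seymour \cite{CS}, as used in
\cite{alaric,apollo}, and is related to winner-take-all recombination
\cite{wta}. A minimum of dipole transverse momenta over all pairs, with a
different denominator, is used in \cite{arclus}. What is new is the
combination and its consequences.

\section{TIMELIKE SHOWERS}

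Consider a colourless system of mass $M$ that decays to massless partons.
Parallel momenta, and ties in any choice made below, have measure zero
and are ignored. To make a state with momenta $\tilde p_l$ and total
momentum $\tilde K$ branch, pick an emitter $i$, add a massless momentum
$p_j$, and set
\begin{equation}
p_i=z\tilde p_i,\qquad
1-z=\frac{p_j\cdot\tilde K}{\tilde p_i\cdot(\tilde K+p_j)},
\label{branch}
\end{equation}
where $z>0$ is required. The new total momentum
$K=\tilde K+p_j-(1-z)\tilde p_i$ has $K^2=M^2$. The pure boost that takes
$K$ to $\tilde K$ is then applied to all partons. The inverse operation
removes $j$, sets
\begin{equation}
\tilde p_i=(1+\mu)p_i,\qquad
\mu=\frac1z-1=\frac{p_j\cdot K}{p_i\cdot(K-p_j)},
\label{cluster}
\end{equation}
and boosts back. Both formulae solve the same linear equation,
$K^2=\tilde K^2$. Since $K-p_j$ is the sum of the remaining momenta,
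$\mu>0$ for every state of three or more partons.

A clustering step is now defined as follows. The parton $j$ with the
smallest $t_j$ is removed, and the emitter $i$ is the parton closest to it
in angle in the rest frame of $K$. A branching is allowed if this step
undoes it, and its scale is the $t$ of the new state. For two partons
$t=\infty$. Repeated clustering gives each state a unique history.

\emph{Every history is ordered: a clustering step never lowers $t(\Phi)$.}
To see this, follow $t_l$ for a surviving parton $l$. Removing $j$ leaves
fewer pairs in the minimum, which cannot lower $t_l$. Rescaling $p_i$
cancels in eq.~(\ref{t}) if $l\neq i$, and multiplies $t_i$ by
$(1+\mu)^2>1$. The boost changes nothing. Each surviving $t_l$ is thus at
least as large as before, and hence at least $t_j$.

It follows that a shower which evolves each state downwards from its own
$t(\Phi)$ reaches every state with $t>t_{\min}$ exactly once. If the final
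event is clustered until $t$ exceeds some $\tau$, the result is precisely
the state that the shower had at scale $\tau$. No event can migrate across
a merging scale, so the matching range anticipated in \cite{Sj04} shrinks
to a point.

Some bounds will be needed, which also show that $\sqrt t$ is a transverse
momentum in the ordinary sense. For any three partons,
$t_k\le s_{kl}s_{km}/s_{lm}$ and $t_l\le s_{kl}s_{lm}/s_{km}$. Multiplying
the two, and using $\sum_{k<l}s_{kl}=M^2$, gives
\begin{equation}
t\le s_{kl}\ \text{ for all pairs},\qquad t\le M^2/3 .
\label{ts}
\end{equation}
The cutoff $t_{\min}$ therefore removes all singularities and bounds the
multiplicity. In the rest frame write $s_{kl}=E_kE_lc_{kl}^2$, where
$c_{kl}=2\sin(\theta_{kl}/2)$ is the chord between two directions. Let
$\theta_l$ and $c_l$ refer to the nearest neighbour of $l$. Then
\begin{equation}
\tfrac12E_lc_l\le E_l\tan(\theta_l/2)\le\sqrt{t_l}\le\sqrt2\,E_lc_l .
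\label{kt}
\end{equation}
For the lower bound, put $\zeta_k=\cot(\theta_{kl}/2)e^{i\varphi_k}/2E_l$,
with $\varphi_k$ the azimuth around $l$. One has
$|\zeta_k-\zeta_m|^2=s_{km}/(s_{kl}s_{lm})$, so $1/\sqrt{t_l}$ is the
diameter of the set of $\zeta_k$, which is at most $2\max|\zeta_k|$. For
the upper bound, let $k$ be the nearest neighbour. Momentum conservation
provides a parton $m$ with $c_{km}\ge\sqrt2$. If $m\neq l$, then
$\sqrt{t_l}\le E_lc_lc_{lm}/c_{km}\le\sqrt2E_lc_l$. If $l$ is the only such
parton, the upper bound may fail, and it is not claimed in that case.

This exception never affects the two partons $j$ and $i$ of a clustering
step, which are the only ones for which the upper bound is used. Indeed,
in the exceptional case every parton other than $l$ lies within $90^\circ$
of $k$, so $E_l>E_k$, and all of them are more than $90^\circ$ from $l$.
Any third parton $m$ then gives
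$\sqrt{t_k}\le E_kc_{kl}c_{km}/c_{lm}<E_kc_{kl}$. For $l=j$ this yields
$\sqrt{t_j}\le\sqrt{t_k}<E_jc_j$. For $l=i$ and $k\ne j$, the pair $(k,j)$
yields $\sqrt{t_i}\le E_ic_ic_{ij}/c_{kj}\le E_ic_i$. The case $l=i$, $k=j$
cannot occur, since $m$ would be closer to $j$ than $i$ is.

For a clustering step, eq.~(\ref{cluster}) reads
$\mu=(E_j/E_i)/(1-\delta)$, where
\[
\delta=(E_j/M)\tan(\theta_{ij}/2)\sin\theta_{ij}\le\sqrt t/M\le1/\sqrt3 .
\]
The rapidity $\chi$ of the boost follows from
$4M^2\sinh^2(\chi/2)=-(K-\tilde K)^2=\mu s_{ij}=E_j^2c_{ij}^2/(1-\delta)$.
Applying eq.~(\ref{kt}) to $j$ and $i$ now gives
\begin{equation}
\mu<7\,\sqrt{\frac{t_j}{t_i}}\;\frac{c_i}{c_{ij}}\le7,\qquad
z>\frac18,\qquad \chi<\frac{4\sqrt t}{M}.
\label{recoil}
\end{equation}
The boost changes each energy, and hence each chord, by a factor between
$e^{-\chi}$ and $e^{\chi}$. These bounds do not depend on the multiplicity.

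With $[\dd p]=\dd^3p/(16\pi^3E)$, the phase space of unlabelled momenta
factorizes as
\begin{equation}
\dd\Phi_{n+1}=\dd\Phi_n\sum_i\mathcal J\,[\dd p_j],\qquad
\mathcal J=z\,\frac{\tilde p_i\cdot\tilde K}{\tilde p_i\cdot K}\le1,
\label{jac}
\end{equation}
restricted to allowed branchings; cf.\ \cite{alaric}. To derive it, start
from $\delta(K^2-M^2)\prod_l[\dd p_l]$, which is the phase space summed
over all frames. Write $p_i=E_i\hat p_i$. Then $K^2$ is linear in $E_i$,
and the $E_i$ integral gives $E_i/(2\hat p_i\cdot K)$. The ratio of this
factor after and before the branching is $\mathcal J$. The map commutes
with Lorentz transformations, so the group volume can be divided out.
This gives eq.~(\ref{jac}) for rotation-invariant integrands, and hence in
general, since both sides are rotation-invariant measures.

The change to the evolution variable is explicit. Before the boost,
$t=E_j^2/D^2$, where $D=\max_{k,l}c_{kl}/(c_{kj}c_{jl})$ depends only on
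directions. A branching with kernel $R$ therefore has probability
\begin{equation}
\dd\mathcal P=8\pi\as(t)\,R\,\mathcal J\,[\dd p_j]
=\frac{\as(t)}{4\pi^2}\,R\,\mathcal J\,D^2\,\dd t\,\dd\Omega_j .
\label{rate}
\end{equation}
By eqs.~(\ref{ts})--(\ref{recoil}), allowed branchings have
$D\le\mathrm{const}/c_{ij}$ and $c_{ij}^2\ge\mathrm{const}\cdot t/M^2$.
Whenever $tR$ is bounded, the veto algorithm can thus be run with a
standard overestimate, proportional to
$\as(\dd t/t)\,\dd\Omega_j/c_{ij}^2$ for each emitter.

\emph{Any probability density on the momentum configurations with
$t>t_{\min}$ can be generated by such a shower.} Let $\rho_n$ be the
desired $n$-parton densities, and $\bar\sigma_n(\Phi)$ the density of events
whose history contains $\Phi$. Define
\[
\sigma_n(\Phi,\tau)=\rho_n(\Phi)+\sum_i\int_{t_{\min}<t(\Phi')<\tau}
\mathcal J\,[\dd p_j]\;\bar\sigma_{n+1}(\Phi') .
\]
The ordering property gives $\sigma_n(\Phi,t(\Phi))=\bar\sigma_n(\Phi)$.
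(This is the step that fails when there are dead zones.) Choose
$8\pi\as R=\bar\sigma_{n+1}(\Phi')/\sigma_n(\Phi,t(\Phi'))$. The total rate
is then $\partial\ln\sigma_n/\partial\tau$, and the probability of no
branching down to $\tau$ is $\sigma_n(\Phi,\tau)/\bar\sigma_n(\Phi)$. By
induction from $\bar\sigma_2$, the shower passes through $\Phi$ with density
$\bar\sigma_n$ and ends there with density $\rho_n$. Similar relations
underlie NNLO matching \cite{direct,geneva}. Here they show that neither
$2\to4$ branchings nor disordered emissions are ever needed.

For a process-independent shower, let $\lambda$ denote the flavours and the
leading-colour flow, with $C_F=N_c/2$, and take $R=\mathcal A$ as follows.
A gluon $j$ is inserted between any two colour neighbours $k,l$ with
\begin{equation}
\mathcal A(\lambda\to\lambda')=C_F\left[\frac{2s_{kl}}{s_{kj}s_{jl}}
+(\delta_{ik}+\delta_{il})\frac{h_i}{s_{ij}}\right],\qquad
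h_\q=1-z,\quad h_\g=2(1-z)\Big(z+\frac1z\Big).
\label{A}
\end{equation}
For $\q\to\g_i\q_j$ the kernel is $C_F(1+(1-z)^2)/(zs_{ij})$. For
$\g\to\q\qb$ it is $T_R(z^2+(1-z)^2)/s_{ij}$, for each flavour and either
choice of $j$. In the collinear limit $t_j/t_i\to(1-z)^2/z^2$, so the
allowed range is $z>1/2$, and
$\mathcal J[\dd p_j]\to\dd s_{ij}\,\dd z\,\dd\varphi/32\pi^3$. The kernels
then add up to the spin-averaged splitting functions, folded onto that
range as in other sector showers. By eqs.~(\ref{t}), (\ref{ts}) and
(\ref{recoil}), $t\mathcal A$ is bounded.

\section{MATRIX-ELEMENT CORRECTIONS}

Let $w_n(\Phi,\lambda)$ be the leading-colour, helicity-summed squared tree
amplitude for $\ee\to\gamma^*\to n$ partons, without the factors of
$8\pi\as$, and let $W_n=\sum_\lambda w_n$. In this section $M=1$. The sign
$\lesssim$ means $\le$ up to a constant that may depend on $n$ but not on
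the momenta, and $\asymp$ means that this holds both ways.

\emph{For every $n$, and every $(n+1)$-parton state $\Phi'$ that clusters
to $\Phi$,}
\begin{equation}
\frac{W_{n+1}(\Phi')}{W_n(\Phi)}\asymp\frac1{t(\Phi')} .
\label{main}
\end{equation}
The bound is uniform, so it includes all multiply soft and collinear
limits, nested in any way. The proof compares $W_n$ with
\[
U_n=\Big(\mathcal L\prod_lE_l\Big)^{-2},\qquad
\mathcal L=\min_T\prod_{(k,l)\in T}c_{kl},
\]
where $T$ runs over the trees that have the $n$ partons as vertices. It
has three steps: $U_{n+1}\asymp U_n/t$, then $W_n\gtrsim U_n$, and finally
$W_n\lesssim U_n$.

For the first step, add a direction $j$ to a set $X$, in which $i$ is the
nearest to it. Then
\begin{equation}
\mathcal L(X\cup\{j\})\asymp c_{ij}\,\mathcal L(X).
\label{L}
\end{equation}
One inequality follows by attaching $j$ to $i$. For the other, take a tree
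on $X\cup\{j\}$, and let $k$ be the closest of the neighbours of $j$ in
it. Delete $j$ and attach its other neighbours $m$ to $k$. This removes a
factor $c_{jk}\ge c_{ij}$, and replaces each $c_{jm}$ by
$c_{km}\le2c_{jm}$, which proves eq.~(\ref{L}). In a clustering step
$E_j^2c_{ij}^2\asymp t$ by eq.~(\ref{kt}), while the other energies and
chords change by bounded factors, by eq.~(\ref{recoil}). Hence
$U_{n+1}\asymp U_n/t$.

For the second step it is enough to keep one flavour assignment. Let the
hardest parton be the quark. Since $\sum_ls_{\q l}=2E_\q\ge2/n$, the
antiquark can be chosen so that $s_{\q\qb}\ge2/n^2$. Then $E_\q$, $E_{\qb}$
and $c_{\q\qb}$ are all $\asymp1$. Let the other $r=n-2$ partons be gluons
of equal helicity. Their squared partial amplitude, summed over lepton
and quark helicities, is a constant times \cite{BG}
\[
\frac{s_{\q\mathrm e^+}^2+s_{\q\mathrm e^-}^2+s_{\qb\mathrm e^+}^2
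+s_{\qb\mathrm e^-}^2}{s_{\q1}s_{12}\cdots s_{r\qb}} .
\]
The numerator is at least $2E_\q^2$. Build up the sum over colour
orderings by inserting the gluons one at a time, at fixed momenta. Summed
over its positions in a given chain, gluon $j$ contributes the factor
$\sum|\zeta_k-\zeta_l|^2$, where the sum runs over the links and $\zeta$ is
defined with respect to $j$. The chain is connected, so this is at least
the squared diameter of the $\zeta$'s divided by $n$. If $i$ is the member
of the chain nearest to $j$, then $l=\q$ or $l=\qb$ has
$c_{il}\ge c_{\q\qb}/2$. The diameter is thus at least
$c_{il}/(E_jc_{ij}c_{jl})\gtrsim1/(E_jc_{ij})$. Multiplying these factors
and using eq.~(\ref{L}) gives $W_n\gtrsim U_n$.

The third step is a uniform version of power counting in a physical gauge
\cite{EGMPR}. Use the gauge $A^0=0$ in the rest frame, and consider one
colour-stripped Feynman diagram, rooted at the photon vertex. Each line
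carries the summed momentum of a set $S$ of partons, with energy $E_S>0$,
mass $m_S$ and velocity $\vec v_S=\vec p_S/E_S$. When $S$ splits into $A$
and $B$, define
\[
\Theta=\frac{m_S}{\sqrt{E_AE_B}},\qquad
f(A,B)=\frac{E_S\Theta}{m_S^2}\ge\frac2{m_S}\ge\frac2{E_S}.
\]
The identity
\[
\frac{m_S^2}{E_S}=\frac{m_A^2}{E_A}+\frac{m_B^2}{E_B}
+\frac{E_AE_B}{E_S}|\vec v_A-\vec v_B|^2
\]
shows that $m_A/E_A$, $m_B/E_B$ and the distances between $\vec v_A$,
$\vec v_B$ and $\vec v_S$ are all at most $\Theta$. Put $F=1$ on external
lines and $F_S=f(A,B)F_AF_B$ at each vertex, counting a four-gluon vertex
as two successive splittings.

The part of the diagram beyond a line, including the propagator of that
line, is a three-vector $\vec G$ for a gluon and a Weyl spinor $\psi$ for a
quark or antiquark. The claim is that
\begin{equation}
|\vec G|\lesssim F,\qquad|\vec v\cdot\vec G|\lesssim\frac mEF,\qquad
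|\psi|\lesssim\sqrt E\,F,\qquad
|(1-\vec\sigma\cdot\vec v)\psi|\lesssim\frac mE\sqrt E\,F,
\label{ind}
\end{equation}
with $\vec\sigma\to-\vec\sigma$ for the other chirality. This is true for
external lines. If it is true for $A$ and $B$, then
\begin{equation}
|\vec v\cdot\vec G_A|\lesssim\Theta F_A,\qquad
|(1-\vec\sigma\cdot\vec v)\psi_A|\lesssim\Theta\sqrt{E_A}\,F_A
\label{shift}
\end{equation}
for $\vec v$ any of $\vec v_A,\vec v_B,\vec v_S$, and likewise for $B$.

Suppose first that $S$ is a quark line, with $A$ a quark and $B$ a gluon.
Up to a phase,
\[
\psi_S=\frac{E_S}{m_S^2}(1+\vec\sigma\cdot\vec v_S)\,
\vec\sigma\cdot\vec G_B\,\psi_A
=\frac{E_S}{m_S^2}\left[\vec\sigma\cdot\vec G_B\,
(1-\vec\sigma\cdot\vec v_S)+2\vec v_S\cdot\vec G_B\right]\psi_A .
\]
Eq.~(\ref{shift}) gives the third bound in eq.~(\ref{ind}). The fourth
follows from
$(1-\vec\sigma\cdot\vec v_S)\psi_S=\vec\sigma\cdot\vec G_B\,\psi_A/E_S$ and
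$m_Sf\ge2$.

Suppose next that $S$ is a gluon line, ending in a vertex $\vec V$. The
propagator gives
\begin{equation}
\vec G_S=\frac{\vec V-\vec v_S(\vec v_S\cdot\vec V)}{m_S^2},\qquad
\vec v_S\cdot\vec G_S=\frac{\vec v_S\cdot\vec V}{E_S^2}.
\label{prop}
\end{equation}
The two cubic vertices are
\begin{align*}
\vec V_{\g\g}&=(\vec G_A\cdot\vec G_B)(\vec p_A-\vec p_B)
+\vec G_B\,\big(\vec G_A\cdot(\vec p_A+2\vec p_B)\big)
-\vec G_A\,\big(\vec G_B\cdot(2\vec p_A+\vec p_B)\big),\\
\vec V_{\q\qb}&=\psi_A^\dagger\vec\sigma\,\psi_B
=\psi_A^\dagger\left[\vec v_S
+\tfrac12(1-\vec\sigma\cdot\vec v_S)\vec\sigma
+\tfrac12\vec\sigma(1-\vec\sigma\cdot\vec v_S)\right]\psi_B .
\end{align*}
By eq.~(\ref{shift}), both have the form $\vec V=V_0\vec v_S+\vec V'$, with
$|V_0|,|\vec V|\lesssim E_SF_AF_B$ and
$|\vec V'|\lesssim E_S\Theta F_AF_B$. The first term contributes only
$V_0\vec v_S/E_S^2$ to $\vec G_S$. Therefore
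$|\vec G_S|\lesssim(1/E_S+f)F_AF_B\lesssim F_S$, and
$|\vec v_S\cdot\vec G_S|\lesssim F_AF_B/E_S\le(m_S/E_S)F_S$. A four-gluon
vertex has $|\vec V|\lesssim F_AF_BF_C\le m_S^2F_S$, and both bounds follow
directly from eq.~(\ref{prop}). This proves eq.~(\ref{ind}).

At the photon vertex $E_S=m_S=1$, so the whole diagram is
$\lesssim\sqrt{E_AE_B}\,F_AF_B\le f(A,B)F_AF_B$. The last expression is
the product of all $n-1$ factors $f$. In each of them, let $k$ and $l$ be
the hardest partons of $A$ and $B$. Since $m_S^2\ge s_{kl}$,
\[
f(A,B)\le\frac n{\min(E_k,E_l)\,c_{kl}} .
\]
The pairs $(k,l)$ form a tree on the partons, and every parton except the
hardest is the softer member of exactly one pair. Each diagram is thus
$\lesssim\sqrt{U_n}$. There are finitely many of them, so
$W_n\lesssim U_n$, and eq.~(\ref{main}) is proved.

Eq.~(\ref{main}) concerns sums over $\lambda$, whereas an individual
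$w_n(\lambda)$ may be small. This is handled by capping the correction and
redistributing the excess, much as in \cite{double,disorder}. Let
$\bar w(\lambda')=\sum_\lambda w_n(\lambda)\mathcal A(\lambda\to\lambda')$,
fix a number $\kappa\ge1$, and use
\begin{equation}
R(\lambda\to\lambda')=\mathcal A(\lambda\to\lambda')
\min\left(\kappa,\frac{w_{n+1}(\lambda')}{\bar w(\lambda')}\right)
+\frac{\max\left(0,\,w_{n+1}(\lambda')-\kappa\bar w(\lambda')\right)}{W_n},
\label{R}
\end{equation}
omitting the first term if $\bar w=0$. Then
\[
\sum_\lambda w_n(\lambda)R(\lambda\to\lambda')=w_{n+1}(\lambda'),\qquad
\sum_{\lambda'}R\le\kappa\sum_{\lambda'}\mathcal A+\frac{W_{n+1}}{W_n}
\lesssim\frac1t .
\]
Since there are no dead zones, the first relation shows by induction that
the lowest-order term of each corrected multiplicity is the exact $w_n$,
for all flavours and colour flows and all momenta with $t>t_{\min}$. The
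second shows that the overestimate below eq.~(\ref{rate}) applies, with a
constant independent of $t_{\min}$. All events have unit weight. This
establishes (ii).

\section{RECOIL EFFECTS}

NLL accuracy requires that an emission leave earlier ones unchanged,
unless they are close to it in the Lund diagram \cite{Das18,Das20}. This
can be read off eq.~(\ref{recoil}). For $t\ll M^2$, all angles, and all
energies except that of the emitter, change by a relative amount
$\mathcal O(\sqrt t/M)$, however soft or collinear the partons are.

The emitter is appreciably affected only if $E_j$ is comparable with $E_i$
and $c_{ij}$ with $c_i$. There are then two cases. If all other partons are
much further away, the branching is a collinear splitting, and the energy
sharing is physical. If a third parton $l$ lies at a comparable angle, then
$t_l\ge t_j$ implies that $E_l$ is at least of order $E_j$. Two emissions
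then have comparable energies and angles, which is the case that the
condition excludes. This establishes (iii).

For gluon emission the accumulated effect of recoil can be given exactly.
Let $Z_j$ be the product of the $z$ values of the later branchings in which
gluon $j$ is the emitter. The eikonal factor with which $j$ was emitted is
unaffected by boosts and by rescalings of its neighbours. The product of
these factors along a history therefore telescopes:
\begin{equation}
\prod_j\left.\frac{s_{kl}}{s_{kj}s_{jl}}\right|_{\text{at emission}}
=\frac{s_{\q\qb}}{s_{\q1}s_{12}\cdots s_{r\qb}}\prod_jZ_j^2 ,
\label{tele}
\end{equation}
with final momenta on the right. For strongly ordered energies at
comparable angles $Z_j\to1$, and the leading-colour multigluon
distribution \cite{BCM} is recovered.

Now take soft gluons with arbitrary ratios of transverse momenta
$k_{\perp j}$, whose rapidities $y_j$ along the $\q\qb$ axis differ by at
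least $\Delta\gg1$. This is where local recoil fails. With
$u=e^{-y+i\varphi}$ and $\omega_k=u_j/(u_j-u_k)$, one has
$s_{kl}/(s_{kj}s_{jl})=|\omega_k-\omega_l|^2/k_{\perp j}^2$. The quark and
antiquark sit at $\omega=1$ and $0$, and each other gluon is within
$\epsilon=1/(e^\Delta-1)$ of one of them. The scale at which $j$ was emitted
thus obeys
\[
(1+2\epsilon)^{-2}\le Z_j^2\,t_j/k_{\perp j}^2\le1 .
\]
In a rapidity-ordered chain, one link has
$|\omega_k-\omega_l|^2=1+\mathcal O(\epsilon)$ and the others are
$\mathcal O(\epsilon^2)$. Neither of the two cases above can occur, so
$Z_j\to1$. The gluons are therefore emitted independently, each with
coupling $\as(k_{\perp j}^2)$.

Finally, for the $\q\qb$ state and $t\ll M^2$, eq.~(\ref{rate}) gives the
plateau $(\as C_F/\pi)\,\dd y\,\dd t/t$. It joins the collinear regions
through $1-z=\sqrt t\,e^{|y|}/M$. Unfolding the range $z>1/2$, the total
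rate is
\[
\frac{\as C_F}{\pi}\frac{\dd t}t\int_0^{1-\sqrt t/M}\frac{1+z^2}{1-z}\,\dd z
\simeq\frac{\as C_F}\pi\left(\ln\frac{M^2}t-\frac32\right)\frac{\dd t}t .
\]
With two-loop running in the scheme of \cite{CMW}, this is the NLL
Sudakov exponent. Together with independent emission, it forms the input
to NLL resummation of global event shapes \cite{caesar}. These results
concern the ingredients of NLL accuracy. They are not an all-order error
estimate for a general observable.

\section{SPACELIKE SHOWERS}

Let incoming partons $a$ and $b$, with momentum fractions $x_a$ and $x_b$,
produce a system of momentum $K$ and mass $M>0$, such as a W boson,
together with any number of massless partons. In eq.~(\ref{t}), $j$ runs
over the outgoing partons, while $k$ and $l$ may also be incoming. The
pair $(a,b)$ gives $t_j\le p_{\perp j}^2$, with equality for the first
emission. The emitter is again the parton nearest to $j$ in the rest frame
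of $K$, and may now be $a$ or $b$.

With $N=K+p_j$, a clustering step removes $j$ and sets
\begin{equation}
\tilde p_i=(1\pm\mu)p_i,\qquad\tilde K=N-\mu p_i,\qquad
\mu=\frac{p_j\cdot K}{p_i\cdot N}>0,
\end{equation}
with the upper sign for an outgoing and the lower for an incoming emitter.
Momentum is conserved and $\tilde K^2=M^2$. The energy of $\tilde K$ is
positive, because $p_i\cdot\tilde K=p_i\cdot N>0$. The constituents of the
massive system are boosted from $K$ to $\tilde K$, and the other partons
are left as they are.

It must be checked that an incoming emitter, say $a$, keeps a positive
momentum fraction. Write the sum of the remaining outgoing partons as
$H=\alpha p_a+\beta p_b+H_\perp$, where $0\le\alpha,\beta\le1$. Then
\[
(N-p_a)^2=(p_b-H)^2\le\alpha(\beta-1)s_{ab}\le0,
\]
so $2p_a\cdot N\ge N^2$ and $\mu\le1-M^2/N^2<1$. Every physical state thus
clusters to a physical state.

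The inverse is
\[
p_i=(1\mp\xi)\tilde p_i,\qquad K=\tilde K-p_j+\xi\tilde p_i,\qquad
\xi=\frac{p_j\cdot\tilde K}{\tilde p_i\cdot(\tilde K-p_j)} .
\]
It requires $\xi>0$, and also $\xi<1$ for an outgoing or $x_i\le1$ for an
incoming emitter. The measure is
$\dd x_a\,\dd x_b\,\delta(K^2-M^2)\prod_l[\dd p_l]$, times the
boost-invariant internal phase space of the massive system. Integrating
the $\delta$ function over $E_i$ or $x_i$, as before, gives
$\mathcal J=\tilde p_i\cdot\tilde K/\tilde p_i\cdot K$ for an incoming
emitter, and $1-\xi$ times this for an outgoing one.

\emph{All histories are again ordered.} The earlier argument applies as it
stands to an outgoing emitter, and rescaling an incoming momentum changes
no $t_l$ at all. Spacelike and timelike branchings therefore form one
falling sequence. When started at the kinematical limit, it covers the
$\mathrm W+n$-parton phase space exactly once for every $n$, including the
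region where jets are harder than $M$. This completes (i).

The construction of arbitrary densities carries over unchanged. So does
the tree-level exactness of eq.~(\ref{R}), for any nonnegative
$\mathcal A$, once $w_n$ includes the flux and the parton densities, as in
backwards evolution \cite{Sj85}. The bound (\ref{main}) is not claimed
here, since its proof uses that all propagators are timelike.

\section{OUTLOOK}

The next step is an implementation, followed by the numerical $\as\to0$
tests of \cite{Das20}. Spin correlations, absent from eq.~(\ref{A}), would
have to be added. The constants in eq.~(\ref{main}) have not been
optimized and depend strongly on $n$, so the practical efficiency remains
to be measured. The upper bound on $W_n$ also holds at full colour, but
the lower one has only been shown at leading colour. Quark masses, deep
inelastic scattering and pure jet production are not covered.

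The shower has no NNLL terms, and in this respect it is behind
\cite{nnll,disorder}. Moreover, if exact matrix elements are used only up
to some multiplicity, the later kernels should have the same multiply
unresolved limits, or spurious super-leading logarithms can arise
\cite{double}. Both points call for double-soft and triple-collinear
kernels and their virtual corrections. In the present scheme such terms
can be introduced through the rate of single ordered branchings, with one
kinematical history to evaluate.

\begin{thebibliography}{99}
\bibitem{Sj04} T. Sj\"ostrand, hep-ph/0401061.
\bibitem{SS04} T. Sj\"ostrand and P. Skands, Eur. Phys. J. C39 (2005) 129.
\bibitem{sector} J.J. Lopez-Villarejo and P. Skands, arXiv:1109.3608;
H. Brooks, C.T. Preuss and P. Skands, arXiv:2003.00702;
H. Brooks and C.T. Preuss, arXiv:2008.09468.
\bibitem{direct} J.M. Campbell, S. H\"oche, H.T. Li, C.T. Preuss and
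P. Skands, arXiv:2108.07133; J. Altmann, H.T. Li, L. Scyboz and
P. Skands, arXiv:2507.00111.
\bibitem{Das18} M. Dasgupta et al., arXiv:1805.09327.
\bibitem{Das20} M. Dasgupta et al., arXiv:2002.11114.
\bibitem{alaric} F. Herren, S. H\"oche, F. Krauss, D. Reichelt and
M. Sch\"onherr, arXiv:2208.06057; S. H\"oche, F. Krauss and D. Reichelt,
arXiv:2404.14360.
\bibitem{apollo} C.T. Preuss, arXiv:2403.19452 and arXiv:2612.37205.
\bibitem{nnll} M. van Beekveld et al., arXiv:2406.02661.
\bibitem{GKS} W.T. Giele, D.A. Kosower and P. Skands, arXiv:1102.2126.
\bibitem{double} M. van Beekveld, K. Hamilton, G.P. Salam, N. Schalch,
G. Soyez and S. Zanoli, arXiv:2610.37749.
\bibitem{disorder} M. van Beekveld et al., arXiv:2611.38143.
\bibitem{CS} S. Catani and M.H. Seymour, Nucl. Phys. B485 (1997) 291.
\bibitem{wta} D. Bertolini, T. Chan and J. Thaler, arXiv:1310.7584;
A.J. Larkoski, D. Neill and J. Thaler, arXiv:1401.2158.
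\bibitem{arclus} L. L\"onnblad, Z. Phys. C58 (1993) 471;
R. Kleiss and R. Verheyen, arXiv:1709.04485.
\bibitem{geneva} S. Alioli et al., arXiv:1311.0286.
\bibitem{BG} F.A. Berends and W.T. Giele, Nucl. Phys. B306 (1988) 759.
\bibitem{EGMPR} R.K. Ellis, H. Georgi, M. Machacek, H.D. Politzer and
G.G. Ross, Nucl. Phys. B152 (1979) 285.
\bibitem{BCM} A. Bassetto, M. Ciafaloni and G. Marchesini,
Phys. Rept. 100 (1983) 201.
\bibitem{CMW} S. Catani, B.R. Webber and G. Marchesini,
Nucl. Phys. B349 (1991) 635.
\bibitem{caesar} A. Banfi, G.P. Salam and G. Zanderighi, hep-ph/0407286.
\bibitem{Sj85} T. Sj\"ostrand, Phys. Lett. B157 (1985) 321.
\end{thebibliography}

\end{document}
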